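\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,booktabs}

\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\del}[2]{#1{\upharpoonright}_{#2}}
\newcommand{\PGL}{\mathit{PGL}_2(5)}
\newcommand{\PSL}{\mathit{PSL}_2(5)}
\setlist[enumerate]{label=\upshape(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Pattern involvement and graph automorphisms]{Permutation groups, pattern involvement,\\ and graph automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

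\begin{abstract}
For a subgroup $G$ of $S_n$, the $(n+i)$-permutations all of whose $n$-patterns lie in $G$ form a group $G_i$. We give a short proof of Lehtonen's classification of the sequences $G,G_1,G_2,\dots$. It rests on the observation that $G_1$ acts on a graph that records which cycles $(a\;a+1\;\cdots\;b)$ belong to $G$. The proof also yields an explicit formula for $G_i$, valid for every $G$ and every $i\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

A permutation is a word, from which entries can be deleted, and it is a bijection, which can be composed with other bijections. Deletion leads to permutation patterns, and composition leads to permutation groups. The two operations are compatible, because each pattern of a product is a product of patterns of the factors. Hence, if $G$ is a subgroup of $S_n$, the set
\[
G_i:=\Comp^{(n+i)}G
\]
of all $(n+i)$-permutations whose $n$-patterns all belong to $G$ is a group as well~\cite{LehPos}.

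Atkinson and Beals~\cite{AtkBea} found the possible eventual forms of such sequences of groups. Lehtonen~\cite{Leh} went on to describe the sequence $G,G_1,G_2,\dots$ from its beginning and to bound the number of steps it takes to reach its eventual form. His classification divides the groups $G$ into several types, and its proof uses a separate method for each type. The intransitive and imprimitive types, in particular, require long case analyses.

Our goal is to prove the whole classification by a single short method. The tool is a graph $\Gamma_G$ on the vertices $1,\dots,n+1$, in which $j<k$ are adjacent when $G$ contains the cycle $(j\;j+1\;\cdots\;k-1)$. Two general results do most of the work.
\begin{itemize}
\item A permutation lies in $G_1$ if and only if it is an automorphism of $\Gamma_G$ and one of its $n$-patterns lies in $G$ (Theorem~\ref{thm:graph}).
\item From $G_1$ on, the graph is a chain of complete graphs or a polygon. This gives a formula for $G_i$ for all $G$ and all $i\geq2$ (Theorem~\ref{thm:levels}).
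\end{itemize}
What remains for each type of group is essentially to draw one graph. The second result is stronger than what is proved in~\cite{Leh}, where the early terms for a general intransitive or imprimitive group are only bounded above and below.

No result of \cite{AtkBea,Leh,LehPos} is assumed. For primitive groups we use, as Lehtonen does, theorems of Jordan and Jones and the list of primitive groups of degree $6$.

Section~\ref{sec:patterns} contains the definitions, and Section~\ref{sec:classes} reviews the earlier work and lists the statements to be proved. The two general results are established in Sections~\ref{sec:graph} and~\ref{sec:levels}. They are applied to symmetric, trivial and alternating groups in Section~\ref{sec:alt}, to groups containing the natural cycle in Section~\ref{sec:cycle}, and to intransitive, imprimitive and primitive groups in Sections~\ref{sec:intransitive}--\ref{sec:primitive}. Section~\ref{sec:conclusion} collects the bounds on the number of steps.

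\section{Permutation patterns}\label{sec:patterns}

\subsection{Permutations}
We keep the notation of~\cite{Leh} where possible. Thus $[a,b]$ is an interval of integers, $[n]=[1,n]$, and products are read from right to left. In $S_n$ we have the identity $\iota_n$, the descending permutation $\delta_n=n\cdots21$, the natural cycle $\zeta_n=(1\;2\;\cdots\;n)$, and the subgroups $Z_n=\gen{\zeta_n}$ and $D_n=\gen{\zeta_n,\delta_n}$. The copy of $D_{b-a+1}$ that acts on $[a,b]$ and fixes all other points is $D_{[a,b]}$. The permutations $\nu^{(n)}_\ell$ and $\lambda^{(n)}_\ell$ reverse the first and the last $\ell$ points of $[n]$, respectively, and fix the others.

Let $s_t:=(t\;t+1)$. For $a<b$, the permutation
\[
c[a,b]:=(a\;a+1\;\cdots\;b)=s_as_{a+1}\cdots s_{b-1}
\]
is the \emph{interval cycle} with \emph{support} $[a,b]$. We let $c[a,a]$ be the identity, but do not count it as an interval cycle.

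A \emph{pattern} of $\pi$ is obtained by deleting entries from the word $\pi(1)\pi(2)\cdots$ and renumbering the remaining ones $1,2,\dots$ in their relative order. It is an \emph{$n$-pattern} if $n$ entries remain. The $n$-patterns of $\pi\in S_{n+1}$ are thus
\[
\del{\pi}{j}:=h_{\pi(j)}^{-1}\,\pi\,h_j\qquad(j\in[n+1]),
\]
where $h_j\colon[n]\to[n+1]\setminus\{j\}$ is the increasing bijection. It follows at once that
\begin{equation}\label{eq:chain}
\del{(\pi\tau)}{j}=(\del{\pi}{\tau(j)})(\del{\tau}{j}).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $G\leq S_n$ and $i\geq0$.
\begin{enumerate}
\item $G_i$ is a group, and $G_{i+1}=(G_i)_1$.
\item $\delta_{n+i}\in G_i$ if and only if $\delta_n\in G$, and $\zeta_{n+i}\in G_i$ if and only if $\zeta_n\in G$.
\item $(\delta_nG\delta_n)_1=\delta_{n+1}G_1\delta_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $G_1$ contains the identity and is closed under products by~\eqref{eq:chain}. Entries can be deleted one at a time, so (i) follows by induction. The only $n$-pattern of $\delta_{n+1}$ is $\delta_n$, and the $n$-patterns of $\zeta_{n+1}$ are $\iota_n$ and $\zeta_n$. This gives (ii) and, with~\eqref{eq:chain}, also (iii).
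\end{proof}

When $G\leq S_n$ is given and $K\leq S_N$, we write
\[
K^*:=\begin{cases}\gen{K,\delta_N},&\text{if $\delta_n\in G$,}\\ K,&\text{if $\delta_n\notin G$.}\end{cases}
\]
By Lemma~\ref{lem:basic}(ii), replacing $G$ with $G_i$ does not change the meaning of the star.

\subsection{Partitions}
Let $\Pi$ be a partition of $[n]$. The permutations that map each block onto itself form the group $S_\Pi$, and those that map blocks onto blocks form the group $\Aut\Pi$. A \emph{break} of $\Pi$ is a number $t\in[2,n]$ such that $t-1$ and $t$ lie in different blocks. A partition into intervals is determined by its breaks, and $I_\Pi$ denotes the interval partition with the same breaks as $\Pi$.

\begin{definition}
Let $\Pi'$ be the interval partition of $[n+1]$ whose breaks are the numbers $t$ and $t+1$, where $t$ is a break of $\Pi$. Put $\Pi^{(0)}:=\Pi$ and $\Pi^{(i+1)}:=(\Pi^{(i)})'$.
\end{definition}

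This is a restatement of \cite[Definition~7.2]{Leh}. Note that $\Pi'=(I_\Pi)'$ and
\begin{equation}\label{eq:young}
S_{\Pi'}=\{\pi\in S_{n+1}\mid \pi(t)=t\text{ and }\pi([t-1])=[t-1]\text{ for all breaks $t$ of $\Pi$}\}.
\end{equation}

For $a,b\geq1$ with $a+b\leq n$, let $\Pi_n^{a,b}$ consist of $[1,a]$, $[n-b+1,n]$ and singletons, and let $S_n^{a,b}:=S_{\Pi_n^{a,b}}$. Let $M(\Pi)$ be the largest size of a block of $I_\Pi$ other than the first and the last, or $1$ if there is no such block.

\begin{lemma}\label{lem:erosion}
Assume that $\Pi$ has at least two blocks, and let $a$ and $b$ be the sizes of the first and the last block of $I_\Pi$. For $i\geq1$, we have $\Pi^{(i)}=\Pi_{n+i}^{a,b}$ if and only if $i\geq M(\Pi)-1$.
\end{lemma}

\begin{proof}
The breaks of $\Pi^{(i)}$ form the union of the intervals $[t,t+i]$, where $t$ is a break of $\Pi$. This union is all of $[a+1,n+i-b+1]$ if and only if successive breaks of $\Pi$ differ by at most $i+1$.
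\end{proof}

\section{Group classes}\label{sec:classes}

A \emph{group class} is a set of permutations that is closed under taking patterns and whose members of each degree form a group. Atkinson and Beals~\cite{AtkBea} proved that in all large degrees $N$ these groups follow one of the sequences
\[
S_N,\qquad Z_N,\qquad D_N,\qquad S_N^{a,b},\qquad \gen{S_N^{a,a},\delta_N}.
\]
We call the groups in this list \emph{stable}.

The main result of~\cite{Leh} is the classification indexed in Table~1 of that paper and summarized in its Corollary~10.1. Table~\ref{tab:index} shows where each part is proved below. All numbers cited from~\cite{Leh} are those of the arXiv version.

\begin{table}[ht]
\begin{tabular}{lll}
\toprule
Type of group & In \cite{Leh} & Here\\
\midrule
$S_n$, trivial, $\gen{\delta_n}$ & Theorem 4.6 & Theorem~\ref{thm:trivial}\\
$A_n$ & Theorems 5.2, 5.4 & Theorem~\ref{thm:alt}\\
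$\zeta_n\in G$, $A_n\nleq G$ & Theorem 6.3 & Theorem~\ref{thm:cycle}\\
intransitive & Theorems 7.18, 7.20, 7.25 & Theorems~\ref{thm:SPi}, \ref{thm:intransitive}\\
imprimitive & Theorems 8.10, 8.12, 8.13 & Theorems~\ref{thm:AutPi}, \ref{thm:AutPi2}, \ref{thm:imprimitive}\\
primitive & Theorem 9.11 & Theorem~\ref{thm:primitive}\\
all & Corollary 10.1 & Corollary~\ref{cor:summary}\\
\bottomrule
\end{tabular}
\medskip
\caption{The parts of the classification.}\label{tab:index}
\end{table}

Our method grew out of two lemmas of Atkinson and Beals. Their Lemma~1 is the case $k=j+1$ of identity~\eqref{eq:key} below. It also finds an adjacent transposition in the group generated by patterns two degrees lower, which anticipates Lemma~\ref{lem:collapse}. Their Lemma~3 is, for the groups $S_\Pi$, essentially Lemma~\ref{lem:cut}(i). Lehtonen makes constant use of the resulting interval cycles, and we indicate below which of his arguments we retain. Lehtonen and P\"oschel~\cite{LehPos} describe the groups $G_i$ as automorphism groups of certain relations. The new step here is to use~\eqref{eq:key} for all pairs $j,k$, which turns the interval cycles of $G$ into a graph invariant under $G_1$.

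\section{The graph of a permutation group}\label{sec:graph}

For distinct $j,k\in[n+1]$, let $\gamma(j,k):=\del{(j\;k)}{j}\in S_n$. If $j<k$, deleting the $j$-th entry from the word of the transposition $(j\;k)$ shows that
\[
\gamma(j,k)=c[j,k-1],
\]
and $\gamma(k,j)=\gamma(j,k)^{-1}$ by~\eqref{eq:chain}. Every $\pi\in S_{n+1}$ satisfies $\pi\,(j\;k)=(\pi(j)\;\pi(k))\,\pi$. Deleting the $j$-th entry on both sides and using~\eqref{eq:chain}, we obtain
\begin{equation}\label{eq:key}
(\del{\pi}{k})\,\gamma(j,k)=\gamma(\pi(j),\pi(k))\,(\del{\pi}{j}).
\end{equation}

\begin{definition}
For $G\leq S_n$, the graph $\Gamma_G$ has vertex set $[n+1]$, and $\{j,k\}$ is an edge if and only if $\gamma(j,k)\in G$.
\end{definition}

Thus $\Gamma_G$ consists of the path $1,2,\dots,n+1$ and one \emph{chord} $\{a,b+1\}$ for each interval cycle $c[a,b]\in G$.

\begin{theorem}\label{thm:graph}
Let $G\leq S_n$. If $\pi\in\Aut\Gamma_G$, then all $n$-patterns of $\pi$ lie in the coset $G(\del{\pi}{1})$. Moreover,
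\[
G_1=\{\pi\in\Aut\Gamma_G\mid\del{\pi}{1}\in G\}.
\]
\end{theorem}

\begin{proof}
If $\pi\in G_1$, then~\eqref{eq:key} shows that $\gamma(j,k)\in G$ if and only if $\gamma(\pi(j),\pi(k))\in G$. Hence $\pi\in\Aut\Gamma_G$. Conversely, let $\pi\in\Aut\Gamma_G$. Then $\{\pi(j),\pi(j+1)\}$ is an edge for each $j\in[n]$, so~\eqref{eq:key} with $k=j+1$ gives $\del{\pi}{j+1}\in G(\del{\pi}{j})$. Both claims follow.
\end{proof}

\begin{corollary}\label{cor:polygon}
If $\zeta_n$ is the only interval cycle in $G$, then $G_1=Z_{n+1}^*$.
\end{corollary}

\begin{proof}
The graph $\Gamma_G$ is a polygon with automorphism group $D_{n+1}$. So $Z_{n+1}\leq G_1\leq D_{n+1}$, and Lemma~\ref{lem:basic}(ii) decides between the two possibilities.
\end{proof}

We call $\pi\in S_{n+1}$ a \emph{traversal} of $\Gamma_G$ if $\pi(1),\dots,\pi(n+1)$ is a path in $\Gamma_G$ and $\pi(1)<\pi(n+1)$. We call $t\in[2,n]$ a \emph{cut point} if there is no edge $\{j,k\}$ with $j<t<k$. Equivalently, no interval cycle in $G$ moves both $t-1$ and $t$.

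\begin{lemma}\label{lem:cut}
Let $G\leq S_n$.
\begin{enumerate}
\item If $\pi$ is a traversal and $t$ is a cut point, then $\pi(t)=t$ and $\pi([t-1])=[t-1]$.
\item If a subgroup $K\leq G_1$ contains all traversals, then $G_1=K^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The path can pass between the nonempty sets $[1,t-1]$ and $[t+1,n+1]$ only through $t$. It therefore lists one of them, then $t$, and then the other. The lower set comes first because $\pi(1)<\pi(n+1)$.

(ii) If $\pi\in G_1$, then $\pi(1),\dots,\pi(n+1)$ is a path by Theorem~\ref{thm:graph}, so $\pi$ or $\pi\delta_{n+1}$ is a traversal. Hence $K\leq G_1\subseteq K\cup K\delta_{n+1}$. The group $G_1$ contains the coset $K\delta_{n+1}$ if $\delta_{n+1}\in G_1$, and is disjoint from it otherwise. Now apply Lemma~\ref{lem:basic}(ii).
\end{proof}

\section{Adjacent transpositions and the higher levels}\label{sec:levels}

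\begin{definition}
For $G\leq S_n$, let $\Theta_G$ be the interval partition of $[n]$ whose breaks are the numbers $t\in[2,n]$ with $s_{t-1}\notin G$. We say that $G$ is \emph{plain} if the support of each interval cycle in $G$ lies in a block of $\Theta_G$.
\end{definition}

Throughout this section we write $\Theta:=\Theta_G$. The group $S_\Theta$ is generated by the adjacent transpositions in $G$, so $S_\Theta\leq G$.

\begin{lemma}\label{lem:theta}
We have $\Theta_{G_i}=\Theta^{(i)}$ for all $i\geq0$. In particular, $S_{\Theta'}\leq G_1$.
\end{lemma}

\begin{proof}
The $n$-patterns of $s_t\in S_{n+1}$ are the identity, $s_{t-1}$ if $t>1$, and $s_t$ if $t<n$. Hence $s_t\notin G_1$ if and only if $t$ or $t+1$ is a break of $\Theta$, that is, if and only if $t+1$ is a break of $\Theta'$. This is the case $i=1$, and the rest is induction.
\end{proof}

\begin{proposition}\label{prop:plain}
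If $G$ is plain, then $G_1=S_{\Theta'}^*$.
\end{proposition}

\begin{proof}
Every break of $\Theta$ is a cut point. By Lemma~\ref{lem:cut}(i) and~\eqref{eq:young}, the subgroup $S_{\Theta'}$ of $G_1$ contains all traversals. Apply Lemma~\ref{lem:cut}(ii).
\end{proof}

The next lemma shows that, apart from the natural cycle, a single step makes every group plain.

\begin{lemma}\label{lem:collapse}
If $c[a,b]\in G_1$ and $[a,b]\neq[n+1]$, then $[a,b]$ lies in a block of $\Theta'$.
\end{lemma}

\begin{proof}
Assume that $a<b$. Deleting the $a$-th entry of $c[a,b]$ shows that $c[a,b-1]\in G$.

If $b\leq n$, deleting the last entry gives $c[a,b]\in G$, and so $s_{b-1}=c[a,b-1]^{-1}c[a,b]\in G$. These two elements generate the symmetric group on $[a,b]$. Hence $\Theta$ has no break in $[a+1,b]$.

If $a>1$, deleting the first entry gives $c[a-1,b-1]\in G$, and so $s_{a-1}=c[a-1,b-1]\,c[a,b-1]^{-1}\in G$. These two elements generate the symmetric group on $[a-1,b-1]$. Hence $\Theta$ has no break in $[a,b-1]$.

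At least one of the two cases applies, and neither $1$ nor $n+1$ is a break of $\Theta$. Therefore $\Theta$ has no break in $[a,b]$, which means that $\Theta'$ has no break in $[a+1,b]$.
\end{proof}

\begin{theorem}\label{thm:levels}
Let $G$ be a proper subgroup of $S_n$. For all $i\geq2$,
\[
G_i=\begin{cases}Z_{n+i}^*,&\text{if $\zeta_n\in G$,}\\[2pt] S_{\Theta^{(i)}}^*,&\text{if $\zeta_n\notin G$.}\end{cases}
\]
If $G$ is plain, the second line holds for $i=1$ as well.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:collapse} to $G_{i-2}$. It shows that every interval cycle in $G_{i-1}$, other than $\zeta_{n+i-1}$, has its support in a block of $\Theta_{G_{i-1}}=\Theta^{(i-1)}$.

If $\zeta_n\notin G$, then $\zeta_{n+i-1}\notin G_{i-1}$. Hence $G_{i-1}$ is plain, and Proposition~\ref{prop:plain} gives the formula. The same proposition gives the last claim.

If $\zeta_n\in G$, then $G$ contains no $s_t$, because $\gen{\zeta_n,s_t}=S_n$. So all blocks of $\Theta$, and hence of $\Theta^{(i-1)}$, are singletons. Thus $\zeta_{n+i-1}$ is the only interval cycle in $G_{i-1}$, and Corollary~\ref{cor:polygon} applies.
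\end{proof}

If $G\neq S_n$, the sizes $a$ and $b$ of the first and the last block of $\Theta$ are the largest numbers with $S_n^{a,b}\leq G$. If $\delta_n\in G$, then $a=b$, since $\delta_ns_t\delta_n=s_{n-t}$. In particular, the group $(S_{n+i}^{a,b})^*$ is always stable.

\begin{corollary}\label{cor:speed}
Assume that $\zeta_n\notin G$, and let $a,b$ be as above. Let $i\geq2$, or let $i\geq1$ and $G$ be plain. If $i\geq M(\Theta)-1$, then $G_i=(S_{n+i}^{a,b})^*$. Otherwise $G_i$ is neither $S_{n+i}^{a,b}$ nor $\gen{S_{n+i}^{a,b},\delta_{n+i}}$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:levels} and Lemma~\ref{lem:erosion}. For the second, put $N:=n+i\geq3$ and suppose that $G_i$ is one of the two groups. If it is the latter, then $\delta_n\in G$, so $a=b$ and $G_i=S_N^{a,a}\cup S_N^{a,a}\delta_N$. The members of the second coset move both $1$ and $N$, so none of them is an adjacent transposition. In either case, then, $\Theta^{(i)}=\Theta_{G_i}=\Pi_N^{a,b}$, and $i\geq M(\Theta)-1$ by Lemma~\ref{lem:erosion}.
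\end{proof}

\section{Symmetric, trivial and alternating groups}\label{sec:alt}

\begin{theorem}\label{thm:trivial}
We have $(S_n)_1=S_{n+1}$ for $n\geq1$, $\{\iota_n\}_1=\{\iota_{n+1}\}$ for $n\geq2$, and $\gen{\delta_n}_1=\gen{\delta_{n+1}}$ for $n\geq3$.
\end{theorem}

\begin{proof}
The first equality is obvious. The other two groups contain no interval cycle, so their graph is a path, with automorphism group $\gen{\delta_{n+1}}$. Apply Theorem~\ref{thm:graph} and Lemma~\ref{lem:basic}(ii).
\end{proof}

Let $\Xi_N\subseteq S_N$ consist of the even permutations that preserve the set of odd numbers and the odd permutations that interchange it with the set of even numbers.

\begin{theorem}\label{thm:alt}
For $n\geq1$, we have $(A_n)_1=\Xi_{n+1}$. For $n\geq2$, the group $(A_n)_2$ equals $\gen{\delta_{n+2}}$, $D_{n+2}$, $\{\iota_{n+2}\}$ or $Z_{n+2}$ according as $n\equiv0$, $1$, $2$ or $3\pmod4$.
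\end{theorem}

\begin{proof}
The permutation $\gamma(j,k)$ is even if and only if $k-j$ is odd. Hence $\Gamma_{A_n}$ is the complete bipartite graph between the odd and the even numbers, and its automorphisms are the permutations that preserve or interchange these two sets. Deleting the first entry of $\pi$ removes $\pi(1)-1$ inversions (as in \cite[Lemma~5.1]{Leh}). So $\del{\pi}{1}$ is even if and only if either $\pi$ is even and $\pi(1)$ is odd, or $\pi$ is odd and $\pi(1)$ is even. By Theorem~\ref{thm:graph}, $(A_n)_1=\Xi_{n+1}$.

The group $A_n$ contains no transposition. It contains $\zeta_n$ if and only if $n$ is odd, and $\delta_n$ if and only if $\binom n2$ is even. Theorem~\ref{thm:levels} now gives $(A_n)_2$.
\end{proof}

\section{Overgroups of the natural cyclic group}\label{sec:cycle}

\begin{theorem}\label{thm:cycle}
Assume that $\zeta_n\in G\leq S_n$ and $A_n\nleq G$. Then $G_1=D_{n+1}$ if $D_n\leq G$, and $G_1=Z_{n+1}$ otherwise.
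\end{theorem}

\begin{proof}
By Corollary~\ref{cor:polygon}, it suffices to show that $\zeta_n$ is the only interval cycle in $G$. This is known~\cite{IsaZie}, and the proof is short. Suppose that there is another one. After conjugation by a power of $\zeta_n$, it becomes $x=c[1,m]$ with $1<m<n$. Then $G$ contains $y:=x^{-1}\zeta_n=c[m,n]$ and
\[
x^{-1}yxy^{-1}=(m-1\;\;m+1\;\;m).
\]
Inverting this and conjugating by powers of $\zeta_n$, we obtain all the $3$-cycles $c[t,t+2]$. They generate $A_n$, a contradiction.
\end{proof}

\section{Intransitive groups}\label{sec:intransitive}

For a partition $\Pi$ of $[n]$ with at least two blocks, let $c$ and $d$ be the sizes of the first and the last block of $I_\Pi$, and put
\[
M_{a,b}(\Pi):=\max(M(\Pi),\,c-a+1,\,d-b+1).
\]

\begin{theorem}\label{thm:SPi}
Let $\Pi$ be a partition of $[n]$, let $G=S_\Pi$, and let $i\geq1$. Then $G_i=S_{\Pi^{(i)}}^*$. If $\Pi$ has at least two blocks, then $G_i$ equals $S_{n+i}^{c,d}$ or $\gen{S_{n+i}^{c,d},\delta_{n+i}}$ if and only if $i\geq M(\Pi)-1$.
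\end{theorem}

\begin{proof}
The case of one block is trivial. Otherwise $\zeta_n\notin G$. An interval cycle belongs to $G$ if and only if its support lies in a block of $I_\Pi$, so $\Theta_G=I_\Pi$ and $G$ is plain. Apply Theorem~\ref{thm:levels} and Corollary~\ref{cor:speed}.
\end{proof}

In the next two statements and in Theorem~\ref{thm:imprimitive}, $a$ and $b$ are the largest numbers with $S_n^{a,b}\leq G$.

\begin{lemma}\label{lem:bound}
Assume that $\zeta_n\notin G$, that $\Pi$ has at least two blocks, and that $\Theta_G$ refines $I_\Pi$. Then $G_i=(S_{n+i}^{a,b})^*$ for all $i\geq\max(M_{a,b}(\Pi),2)$.
\end{lemma}

\begin{proof}
Consider a block of $\Theta_G$ other than the first and the last. It lies in the first block of $I_\Pi$, in the last one, or in another one. Accordingly its size is at most $c-a$, $d-b$ or $M(\Pi)$. Hence $M(\Theta_G)\leq M_{a,b}(\Pi)$, and Corollary~\ref{cor:speed} applies.
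\end{proof}

\begin{theorem}\label{thm:intransitive}
Let $G\leq S_n$ be intransitive, and let $\Pi$ be its partition into orbits. Then $G_i=(S_{n+i}^{a,b})^*$ for all $i\geq M_{a,b}(\Pi)$.
\end{theorem}

\begin{proof}
The support of each interval cycle in $G$ lies in a block of $I_\Pi$. In particular, $\Theta_G$ refines $I_\Pi$, and Lemma~\ref{lem:bound} covers every case except $i=M_{a,b}(\Pi)=1$. In that case $I_\Pi=\Pi_n^{a,b}=\Theta_G$. So $G$ is plain, and Corollary~\ref{cor:speed} applies.
\end{proof}

\section{Imprimitive groups}\label{sec:imprimitive}

Let $\Pi$ be a partition of $[n]$ without singleton blocks. An interval $J\subseteq[n]$ is \emph{interwoven} if, for some divisor $k>1$ of $|J|$, the $k$ residue classes modulo $k$ within $J$ are blocks of $\Pi$. The following lemma describes the graph of $\Aut\Pi$. It corresponds to \cite[Lemmas~8.2, 8.4 and~8.5]{Leh}.

\begin{lemma}\label{lem:woven}
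Let $G=\Aut\Pi$.
\begin{enumerate}
\item An interval cycle belongs to $G$ if and only if its support lies in a block or is interwoven. In particular, $\Theta_G=I_\Pi$.
\item An interwoven interval is disjoint from the support of every other interval cycle in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sufficiency is clear. Let $x\in G$ be an interval cycle with support $J$. A block that meets both $J$ and its complement contains a fixed point of $x$. It is then invariant under $x$, so it contains $J$. If there is no such block, then $J$ is a union of blocks permuted by $\gen{x}$, which acts regularly on $J$. These blocks are therefore the residue classes modulo a divisor of $|J|$. The last claim holds because an interwoven interval has at least four elements.

(ii) Let $J$ be interwoven with modulus $k$, let $L$ be the support of an interval cycle in $G$, and let $B$ be a block meeting $J\cap L$. Successive elements of $B$ differ by $k>1$, so $L\nsubseteq B$. By (i), $L$ is interwoven, and its modulus is also $k$. The interval $[\min B,\max B]$ lies in $J\cap L$ and has more than $k$ elements. Hence each of $J$ and $L$ is the union of the blocks that meet this interval, and $J=L$.
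\end{proof}

Let $E_\Pi$ consist of $\nu_b^{(n+1)}$ if some $[1,b]$ with $b<n$ is interwoven, of $\lambda_{n-a+1}^{(n+1)}$ if some $[a,n]$ with $a>1$ is interwoven, and of $\zeta_{n+1}$ if $[n]$ is interwoven.

\begin{theorem}\label{thm:AutPi}
If $\Pi$ has no singleton blocks and $G=\Aut\Pi$, then $G_1=\gen{S_{\Pi'},E_\Pi}^*$.
\end{theorem}

\begin{proof}
If $[n]$ is interwoven, then $\zeta_n$ is the only interval cycle in $G$, the group $S_{\Pi'}$ is trivial, and $E_\Pi=\{\zeta_{n+1}\}$. The claim is then Corollary~\ref{cor:polygon}. Assume now that $[n]$ is not interwoven, and put $K:=\gen{S_{\Pi'},E_\Pi}$.

We have $S_{\Pi'}\leq G_1$ by Lemma~\ref{lem:theta}. The $n$-patterns of $\nu_b^{(n+1)}$ are $\nu_b^{(n)}$ and $\nu_{b-1}^{(n)}$. They act on $[1,b]$ as $x\mapsto1-x$ and $x\mapsto-x$ modulo $b$, so they belong to $G$ when $[1,b]$ is interwoven. The case of $\lambda_{n-a+1}^{(n+1)}$ is symmetric. Thus $K\leq G_1$, and by Lemma~\ref{lem:cut}(ii) it remains to show that $K$ contains every traversal $\pi$.

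Let $[a,b]$ be interwoven. By Lemma~\ref{lem:woven}(ii), the subgraph induced on $[a,b+1]$ is a polygon, $a$ is a cut point if $a>1$, and $b+1$ is a cut point if $b<n$. By Lemma~\ref{lem:cut}(i), the path $\pi(a),\dots,\pi(b+1)$ runs through this polygon, starting at $a$ if $a>1$ and ending at $b+1$ if $b<n$. It is therefore $a,a+1,\dots,b+1$, with only two possible exceptions:
\[
b,b-1,\dots,1,b+1\quad(\text{if }a=1),\qquad a,n+1,n,\dots,a+1\quad(\text{if }b=n).
\]
Multiplication by the corresponding members of $E_\Pi$ removes these exceptions. We obtain $\sigma\in\gen{E_\Pi}\pi$ that fixes $[a,b+1]$ pointwise for every interwoven $[a,b]$ and still satisfies the conclusion of Lemma~\ref{lem:cut}(i).

By Lemma~\ref{lem:woven}(i), a break $t$ of $\Pi$ is either a cut point or lies in $[a+1,b]$ for some interwoven $[a,b]$. In both cases $\sigma(t)=t$ and $\sigma([t-1])=[t-1]$. Hence $\sigma\in S_{\Pi'}$ by~\eqref{eq:young}, and $\pi\in K$.
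\end{proof}

\begin{theorem}\label{thm:AutPi2}
Let $\Pi$ have at least two blocks and no singleton blocks, let $G=\Aut\Pi$, and let $i\geq2$. Then $G_i=D_{n+i}$ if $\zeta_n\in G$, and $G_i=S_{\Pi^{(i)}}^*$ otherwise.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:woven}(i), $\Theta_G=I_\Pi$, so $G\neq S_n$. If $\zeta_n\in G$, then $[n]$ is interwoven, and so $\delta_n\in G$. Apply Theorem~\ref{thm:levels}.
\end{proof}

\begin{theorem}\label{thm:imprimitive}
Let $G\leq S_n$ be imprimitive with $\zeta_n\notin G$, and let $\Pi$ be any nontrivial partition preserved by $G$. Then $G_i=(S_{n+i}^{a,b})^*$ for all $i\geq\max(M_{a,b}(\Pi),2)$.
\end{theorem}

\begin{proof}
Since $G$ is transitive, $\Pi$ has no singleton blocks. As $G\leq\Aut\Pi$, Lemma~\ref{lem:woven}(i) shows that $\Theta_G$ refines $I_\Pi$. Apply Lemma~\ref{lem:bound}.
\end{proof}

\section{Primitive groups}\label{sec:primitive}

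We need the following results on primitive groups. The second part of Theorem~\ref{thm:JJ} depends on the classification of finite simple groups.

\begin{theorem}\label{thm:JJ}
A primitive group $G\leq S_n$ contains $A_n$ if it contains
\begin{enumerate}
\item a transposition or a $3$-cycle \textup{(}Jordan; see \cite[Theorem~3.3A]{DixMor}\textup{)}, or
\item a nontrivial cycle with at least three fixed points \textup{(}Jones \cite[Corollary~1.3]{Jones}\textup{)}.
\end{enumerate}
\end{theorem}

\begin{fact}[{see \cite[Table~2.1]{DixMor}}]\label{fact:small}
A primitive group of degree $n\leq4$ contains $A_n$. The primitive groups of degree $6$ that do not contain $A_6$ are the conjugates of $\PGL$, of order $120$, and of $\PSL=\PGL\cap A_6$, of order $60$, acting on the projective line.
\end{fact}

For the rest of this section, $G\leq S_n$ is primitive, $\zeta_n\notin G$, and $A_n\nleq G$. Thus $n\geq5$, and every nontrivial cycle in $G$ has length at least $\max(4,n-2)$. The idea of dividing one interval cycle by another in the next proof comes from \cite[Lemma~9.6]{Leh}.

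\begin{lemma}\label{lem:few}
Either $G$ contains at most one interval cycle, or $n=6$ and $G$ contains exactly two. In the latter case they are $c[1,4]$ and $c[3,6]$, or $c[1,4]$ and $c[2,6]$, or $c[1,5]$ and $c[3,6]$.
\end{lemma}

\begin{proof}
The possible supports are
\[
J_1=[1,n-2],\quad J_2=[1,n-1],\quad J_3=[2,n-1],\quad J_4=[2,n],\quad J_5=[3,n].
\]
Suppose that $J_p=[a,b]$ and $J_q=[a',b']$ both occur, with $p<q$. Then $a\leq a'\leq b\leq b'$, and $G$ contains
\begin{equation}\label{eq:quotient}
c[a,b]^{-1}c[a',b']=(b\;\;b+1\;\cdots\;b'\;\;a'-1\;\;a'-2\;\cdots\;a),
\end{equation}
where the descending run is empty if $a=a'$. This cycle has length $q-p+1$, so $q-p\geq\max(3,n-3)$. Hence at most two supports occur, and $(p,q)$ is $(1,5)$, $(1,4)$ or $(2,5)$. One of the two supports has size $n-2$, so $n\geq6$. If $n>6$, then $n=7$ and $(p,q)=(1,5)$. But then $G$ contains $c[1,5]^2c[3,7]=(1\;3)(2\;4)(5\;6\;7)$, whose square is a $3$-cycle.
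\end{proof}

\begin{lemma}\label{lem:two}
If $G$ contains two interval cycles, then they generate $G$, and $G_1=\Aut\Gamma_G$.
\end{lemma}

\begin{proof}
Here $n=6$. The subgroup generated by the two cycles is transitive and contains a $5$-cycle, namely one of the generators or their quotient~\eqref{eq:quotient}. So it is $2$-transitive. It also contains a $4$-cycle, which is odd. By Fact~\ref{fact:small}, it has order $120$ and equals $G$. The normalizer of $G$ in $S_6$ is primitive, and it does not contain $A_6$ because $A_6$ is simple. So it equals $G$ too.

Let $\pi\in\Aut\Gamma_G$ and $\sigma:=\del{\pi}{1}$. All $6$-patterns of $\pi$ lie in $G\sigma$ by Theorem~\ref{thm:graph}. Hence~\eqref{eq:key} gives $\sigma\gamma(j,k)\sigma^{-1}\in G$ for every edge $\{j,k\}$. These $\gamma(j,k)$ generate $G$, so $\sigma$ normalizes $G$. Thus $\sigma\in G$ and $\pi\in G_1$.
\end{proof}

\begin{table}[ht]
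\begin{tabular}{ll}
\toprule
$G$ & $G_1$\\
\midrule
$\gen{(1\;2\;3\;4),(3\;4\;5\;6)}$ & $\{1234567,2154376,6734512,7654321\}$\\
$\gen{(1\;2\;3\;4),(2\;3\;4\;5\;6)}$ & $\{1234567,1276543,1543276,1567234\}$\\
$\gen{(1\;2\;3\;4\;5),(3\;4\;5\;6)}$ & $\{1234567,2165437,4561237,5432167\}$\\
$\gen{(1\;2\;3\;4\;5),(1\;3\;4)(2\;5\;6)}$ & $\gen{\nu_5^{(7)}}$\\
$\gen{(2\;3\;4\;5\;6),(1\;2\;5)(3\;4\;6)}$ & $\gen{\lambda_5^{(7)}}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The exceptions in degree $6$.}\label{tab:six}
\end{table}

\begin{theorem}\label{thm:primitive}
Let $G\leq S_n$ be primitive, with $\zeta_n\notin G$ and $A_n\nleq G$.
\begin{enumerate}
\item If $n=6$ and $G$ appears in Table~\ref{tab:six}, then $G_1$ is as shown there.
\item Let $n\neq6$ and $m\in\{n-2,n-1\}$. If $D_{[1,m]}\leq G$, then $G_1=\gen{\nu_m^{(n+1)}}$. If $D_{[n-m+1,n]}\leq G$, then $G_1=\gen{\lambda_m^{(n+1)}}$.
\item In all other cases, $G_1\leq\gen{\delta_{n+1}}$.
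\end{enumerate}
In every case, $G_2\leq\gen{\delta_{n+2}}$.
\end{theorem}

\begin{proof}
The last claim follows from Theorem~\ref{thm:levels}, since $G$ contains no transposition.

By Lemmas~\ref{lem:few} and~\ref{lem:two}, $G$ contains two interval cycles if and only if it is one of the first three groups of Table~\ref{tab:six}, and then $G_1=\Aut\Gamma_G$. In each of these cases $\Gamma_G$ consists of two vertices joined by three paths:
\[
345,\ 3215,\ 3765;\qquad 215,\ 2345,\ 2765;\qquad 376,\ 3456,\ 3216.
\]
An automorphism may interchange the two longer paths and may reverse all three paths. This gives the four permutations in the corresponding row.

Assume now that $G$ contains at most one interval cycle. If there is none, or if it is $c[2,n-1]$, then $\Aut\Gamma_G=\gen{\delta_{n+1}}$. Otherwise, by Lemma~\ref{lem:basic}(iii), we may assume that it is $c[1,m]$ with $m\in\{n-2,n-1\}$. Then $\Gamma_G$ is a polygon with a tail attached at $m+1$, and $\Aut\Gamma_G=\gen{\nu_m^{(n+1)}}$. The $n$-patterns of $\nu_m^{(n+1)}$ are $\nu_m^{(n)}$ and $\nu_{m-1}^{(n)}$, and they generate $D_{[1,m]}$. So $G_1=\gen{\nu_m^{(n+1)}}$ if $D_{[1,m]}\leq G$, and $G_1$ is trivial otherwise. As $c[1,m]\in D_{[1,m]}$, this proves the theorem for $n\neq6$.

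For $n=6$, it remains to identify the groups that contain $D_{[1,m]}$ and only one interval cycle. Since $(1\;3)\in D_{[1,4]}$, we must have $m=5$. Regard $1,\dots,5$ as the elements of $\mathbb F_5$ and $6$ as $\infty$, so that $c[1,5]$ is the map $x\mapsto x+1$. By Fact~\ref{fact:small}, $G=gLg^{-1}$, where $L$ is $\PSL$ or $\PGL$. By Sylow's theorem, $g$ can be chosen to normalize $\gen{c[1,5]}$. Then $g$ is an affine map, so $g\in\PGL$ and $G=L$.

The group $\PGL$ contains a second interval cycle, because $c[3,6]$ is the map $x\mapsto3+3/x$. The group $\PSL$ contains $D_{[1,5]}=\{x\mapsto\pm x+v\mid v\in\mathbb F_5\}$ and no $4$-cycle, so by Lemma~\ref{lem:few} it has only one interval cycle. Finally, $(1\;3\;4)(2\;5\;6)$ is the map $x\mapsto2+1/x$. Together with $c[1,5]$ it generates a $2$-transitive subgroup of $\PSL$, which is all of $\PSL$ by Fact~\ref{fact:small}. This gives the fourth row of the table, and the fifth is its conjugate by the descending permutation.
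\end{proof}

\begin{remark}
Jones's theorem is used only to exclude short cycles in primitive groups, and part of it is inherent in the classification. Indeed, if $D_{[1,m]}\leq G$ with $2\leq m\leq n-3$, then $\nu_m^{(n+1)}\in G_1$. So the statements of Theorems~\ref{thm:cycle} and~\ref{thm:primitive} already imply that a primitive group containing such a subgroup contains $A_n$.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The last part of the classification bounds the number of steps needed to reach a stable group.

\begin{corollary}\label{cor:summary}
Let $G\leq S_n$, and let $m$ be the least $i\geq0$ such that $G_i$ is stable.
\begin{enumerate}
\item If $G$ is primitive or $\zeta_n\in G$, then $m\leq2$.
\item If $G$ is intransitive, then $m\leq n-1$.
\item If $G$ is imprimitive and $\zeta_n\notin G$, then $m\leq p$, where $p$ is the largest proper divisor of $n$.
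\end{enumerate}
\end{corollary}

\begin{proof}
If $\zeta_n\in G$, then $m\leq2$ by Theorems~\ref{thm:levels} and~\ref{thm:trivial}. Otherwise $m\leq\max(2,M(\Theta_G)-1)$ by Corollary~\ref{cor:speed}. A primitive group other than $S_n$ contains no transposition, so $M(\Theta_G)=1$, and (i) follows. The bound gives (ii) for $n\geq3$, and for $n=2$ the group $G=S_2^{1,1}$ is already stable. In (iii), each block of $\Theta_G$ lies in a block of imprimitivity, so $M(\Theta_G)\leq p$, and also $p\geq2$.
\end{proof}

We close with an interpretation, not needed above, of the exceptions in degree~$6$. Place $n$ distinct tokens on the vertices of $\Gamma_G$, leaving one vertex empty, and read them as a word in the order of the vertices. Sliding a token along the edge $\{j,k\}$ into the empty vertex permutes the letters of this word by $\gamma(j,k)^{\pm1}$. The interval cycles of $G$ therefore generate the group of the sliding puzzle on $\Gamma_G$. Wilson~\cite{Wilson} proved that the puzzle group of a $2$-connected graph is alternating or symmetric, unless the graph is a polygon or one particular graph on seven vertices, whose group is $\PGL$. That graph is the one behind the first three rows of Table~\ref{tab:six}.

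\begin{thebibliography}{9}

\bibitem{AtkBea}
M.~D. Atkinson, R.~Beals,
Permutation involvement and groups,
\emph{Q. J. Math.} \textbf{52} (2001) 415--421.

\bibitem{DixMor}
J.~D. Dixon, B.~Mortimer,
\emph{Permutation Groups},
Graduate Texts in Mathematics 163, Springer, New York, 1996.

\bibitem{IsaZie}
I.~M. Isaacs, T.~Zieschang,
Generating symmetric groups,
\emph{Amer. Math. Monthly} \textbf{102} (1995) 734--739.

\bibitem{Jones}
G.~A. Jones,
Primitive permutation groups containing a cycle,
\emph{Bull. Aust. Math. Soc.} \textbf{89} (2014) 159--165; arXiv:1209.5169.

\bibitem{Leh}
E.~Lehtonen,
Permutation groups arising from pattern involvement,
arXiv:1605.05571.

\bibitem{LehPos}
E.~Lehtonen, R.~P\"oschel,
Permutation groups, pattern involvement, and Galois connections,
\emph{Acta Sci. Math. (Szeged)} \textbf{83} (2017) 355--375; arXiv:1605.04516.

\bibitem{Wilson}
R.~M. Wilson,
Graph puzzles, homotopy, and the alternating group,
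\emph{J. Combin. Theory Ser. B} \textbf{16} (1974) 86--96.

\end{thebibliography}
\end{document}
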